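# Perona–Malik type singular perturbations with arbitrary anisotropy and in linearized elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Γ-limit of Perona–Malik type energies perturbed by derivatives of any order $k\ge2$, in any dimension and for arbitrary norms. The non-convex term may depend on the gradient of a vector-valued map, or only on its symmetric part. In the second case the limit is a cohesive fracture energy in linearized elasticity. No $L^\infty$ bound and no bound on the area of the jump set are assumed. The surface density is given by a cell formula which in general is not one-dimensional.

## 1. Introduction

### 1.1 Known results

Let $\phi$ be continuous, nondecreasing, zero only at $0$, and regularly varying of index $a\in[0,1)$. Extending [BeF], Bellettini, Chambolle and Goldman [BCG] identified the Γ-limit of
$$\int_\Omega \frac{\phi(|\nabla u|)}{\varepsilon\phi(1/\varepsilon)}+\varepsilon^3|\nabla^2u|^2\,dx$$
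as a multiple of $\int_{J_u}|[u]|^{(2+a)/(4-a)}d\mathcal H^{n-1}$, on scalar functions with $\nabla u=0$. Second-order results with a bulk term are in [AG, Mo].

The strongest later results I know allow any order $k$. They are due to Solci [So] for bounded potentials and to Braides and Fonseca [BrF] for the logarithm. Their limit is $\int|\nabla u|^2+m_k\int_{J_u}|[u]|^{1/k}$, or its pure jump version. Their upper bound uses the density theorem of Conti, Focardi and Iurlano [CFI].

These results are scalar and isotropic, and their lower bounds come from one-dimensional slices. Solci [So, Remark 2] notes that slicing fails for general norms and expects a different formula. For double-well energies such a formula is in [BDT]. The introduction of [BCG] singles out cohesive energies in elasticity as a difficult case. There are phase-field results in that setting with other surface laws, for example [CC].

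### 1.2 The main theorem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz open set, and let $u:\Omega\to\mathbb R^m$. We treat two cases together. Below, $\xi$ is a unit vector.

- **(G)** $\mathcal Au=\nabla u$, $\mathcal R$ is the space of constants, and $\pi_\xi z=z$.
- **(E)** $m=n$, $\mathcal Au=\frac12(\nabla u+\nabla u^T)$, $\mathcal R$ is the space of infinitesimal rigid motions, and $\pi_\xi z=z\cdot\xi$.

Fix an integer $k\ge2$, and $p\in(1,\infty)$, $a\in[0,1)$. We use the convention $0^0=0$. Let $\|\cdot\|$ be any norm on the target of $\mathcal A$, and let $G$ be the $p$-th power of any norm on $k$-th derivatives. For $u\in W^{k,p}(\Omega;\mathbb R^m)$ set
$$F_\varepsilon(u)=\int_\Omega f_\varepsilon(\|\mathcal Au\|)+\varepsilon^{kp-1}G(\nabla^ku)\,dx,$$
and set $F_\varepsilon=+\infty$ otherwise. Here $f_\varepsilon$ is nondecreasing and $f_\varepsilon(0)=0$. Put $\psi_\varepsilon(t)=\varepsilon f_\varepsilon(t/\varepsilon)$. Our hypotheses, as $\varepsilon\to0$, are:

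- **(H1)** $\psi_\varepsilon(t)\to t^a$ for $t>0$, and $\psi_\varepsilon(t)\le C(1+t)$.
- **(H2)** For some $b\in(0,1)$, $\psi_\varepsilon(t)\ge c\min\{t^2/\varepsilon,t^b,1\}$ for $t\ge\varepsilon$.
- **(H3)** For some $\kappa\in(0,\infty]$, $f_\varepsilon(t)\to\kappa t^2$ for $t>0$.
- **(H4)** For every $M>0$, $\liminf_{\varepsilon\to0}\inf\{\psi_\varepsilon(t)/t^a:t\ge|\log\varepsilon|^{-M}\}\ge1$.

Define
$$\beta=\frac{kp-a}{p-a}\ge2,\qquad \theta=\frac{p-a+ap(k-1)}{kp-a}\in(0,1).$$
Then
$$\beta\theta-1=a(\beta-1)=p(\beta-k).\tag{1}$$
Let $E(v,B)=\int_B\|\mathcal Av\|^a+G(\nabla^kv)\,dx$, and
$$g(z,\nu)=\inf\frac{E(v,Y+\mathbb R\nu)}{\mathcal H^{n-1}(Y)}.\tag{2}$$
The infimum is over all $(n-1)$-cubes $Y\subset\nu^\perp$ and all $Y$-periodic $v\in W^{k,p}_{\rm loc}(\mathbb R^n;\mathbb R^m)$ such that, for some $R$, $v=0$ on $\{x\cdot\nu<-R\}$ and $v=z$ on $\{x\cdot\nu>R\}$. The one-dimensional counterpart is
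$$c_*=\inf\Big\{\int_{\mathbb R}|w'|^a+|w^{(k)}|^p:\ w=0\text{ near }-\infty,\ w=1\text{ near }+\infty\Big\}.$$
We call the norms *Euclidean* if $\|\cdot\|$ is the Frobenius norm and $G(B)^{1/p}$ lies between $\max_{|\xi|=1}|B(\xi,\dots,\xi)|$ and the Frobenius norm of $B$.

In case (E) let $X(\Omega)=GSBD(\Omega)$. In case (G) let $X(\Omega)$ consist of the $u\in GSBV(\Omega)^m$ with $\nabla u\in L^1$ and $\int_{J_u}\min\{|[u]|,1\}\,d\mathcal H^{n-1}<\infty$.

**Theorem 1.** *Assume (H1)–(H3).*

*(a) If $\varepsilon_j\to0$ and $\sup_jF_{\varepsilon_j}(u_j)<\infty$, there are $r_j\in\mathcal R$ such that a subsequence of $u_j-r_j$ converges in measure to an element of $X(\Omega)$.*

*(b) Assume also either (H4), or that we are in case (G) with Euclidean norms. Then $F_\varepsilon$ Γ-converges, both in measure and in $L^2$, to*
$$\mathcal F(u)=\kappa\int_\Omega\|\mathcal Au\|^2dx+\int_{J_u}g([u],\nu_u)\,d\mathcal H^{n-1}\qquad(u\in X(\Omega)),$$
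*extended by $+\infty$. For $\kappa=\infty$ the first term is the constraint $\mathcal Au=0$.*

*(c) The function $g$ is continuous and positively $\theta$-homogeneous in $z$, and $c|z|^\theta\le g(z,\nu)\le C|z|^\theta$. For Euclidean norms, $g(z,\nu)=c_*|z|^\theta$ in case (G). In case (E) the same equality holds when $z\parallel\nu$.*

The main novelties are case (E) and the treatment of arbitrary norms. To my knowledge both are new already for $k=p=2$ and $\phi(t)=\log(1+t^2)$. In the Euclidean case (G), the theorem extends [BCG] to all $k,p,m$, for every $\phi$ admitted there. I do not know whether (H4) can be dropped in general.

### 1.3 Examples and remarks

**The potentials of [BCG].** Let $f_\varepsilon(t)=\phi(t)/(\varepsilon\phi(1/\varepsilon))$. For $a<b<1$, Potter's bound [BGT, Theorem 1.5.6] gives $\phi(t)/\phi(s)\le C(t/s)^b$ for $t\ge s\ge1$. Hence (H1)–(H3) hold with $\kappa=\infty$. Condition (H4) holds if, for instance, $\phi(t)\sim ct^a(\log t)^q$ with $q\ge0$. For $k=p=2$ we get $\theta=(2+a)/(4-a)$.

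**The potentials of [So, BrF].** Both $\min\{t^2,1/\varepsilon\}$ and $\log(1+\varepsilon|\log\varepsilon|t^2)/(\varepsilon|\log\varepsilon|)$ satisfy (H1)–(H4) with $a=0$ and $\kappa=1$. Here $\theta=1/k$.

**One-dimensional profiles need not be optimal.** Take $n=k=p=2$, $m=1$, $a=0$ and $G(\nabla^2u)=u_{11}^2+15u_{12}^2+u_{22}^2$. For a unit jump, one-dimensional profiles cost $c_*$ in the coordinate directions and $(17/4)^{1/4}c_*$ in a diagonal direction. Staircases and the lower semicontinuity of $\mathcal F$ give the smaller bound $g\le\sqrt2\,c_*$ there.

**The generalized spaces are necessary.** The arXiv version of [BCG] states compactness in $BV$ and a limit domain contained in $SBV$. This needs correction for $n\ge2$. Take boxes $B_i\Subset\Omega$, $i\ge i_0$, with disjoint closures, cubical bases of area $2^{-i}$, and heights $4^{-i}$. Then $u=\sum2^i1_{B_i}$ lies in $L^2\setminus BV$, while $\mathcal F(u)\le C\sum2^{i(\theta-1)}<\infty$. By Theorem 1, $u$ is the $L^2$-limit of a sequence of bounded energy.

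**Method.** The main difficulty is the surface lower bound. Small strains are almost free for $F_\varepsilon$ but are charged in (2), so they must be removed without increasing the energy. In case (E), neither truncation nor the coarea formula is available. We use a Calderón–Zygmund decomposition of the strain and a stopping-time argument with scale-dependent thresholds.

We also use the blow-up method [FM], random dyadic grids [NTV], De Giorgi's choice of cut-off layers, and Korn–Poincaré estimates along segments in the spirit of [CCF]. The upper bound adapts discretization ideas from [Ch, BCG, CFI].

## 2. Preliminaries

We write $\ell_Q$ for the side of a cube $Q$, $tQ$ for its concentric dilate, and $\langle h\rangle_Q$ for the mean of $h$ on $Q$. Two cubes *overlap* if their interiors meet, and *touch* if their closures meet.

The slices of $u$ are $u_{\xi,y}(t)=\pi_\xi u(y+t\xi)$, for $y\in\xi^\perp$. We use the following facts from [AFP, §4.5] and [DM, §§4, 6, 8, 9].

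A measurable $u$ belongs to $X(\Omega)$ if and only if there is a finite measure $\lambda$ with the following property. For each $\xi$, almost every slice is in $SBV_{\rm loc}$, and for all Borel sets $B$
$$\int_{\xi^\perp}\Big(\int_{\{y+t\xi\in B\}}|u_{\xi,y}'|\,dt+\sum_{y+t\xi\in B}\min\{|[u_{\xi,y}](t)|,1\}\Big)dy\le\lambda(B).\tag{3}$$
Such a $u$ has an approximate (symmetric) gradient $\mathcal Au\in L^1$. Its jump set $J_u$ is countably rectifiable, with normal $\nu_u$ and one-sided approximate limits $u^\pm$, and $[u]=u^+-u^-$. For almost every $y$ we have $u'_{\xi,y}=\pi_\xi(\mathcal Au\,\xi)$, and the slice jumps exactly at the points of $J_u$ where $\pi_\xi[u]\ne0$, with size $|\pi_\xi[u]|$.

A polynomial of bounded degree that is bounded by $\omega$ on a fraction $\alpha$ of a cube is bounded by $C_\alpha\omega$ on the whole cube. We use this repeatedly.

**Lemma 2.** *Let $Q$ be a unit cube.*

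*(i) Let $l\ge1$ and $w\in W^{l,p}(Q)$, with $|w|\le\omega$ on a set of measure at least $\alpha$. Then $|w|\le C_\alpha\omega+h$ with $\|h\|_{L^p}\le C_\alpha\|\nabla^lw\|_{L^p}$.*

*(ii) For each $\eta>0$ there are $\alpha,C_\eta>0$ such that, if $|w|\le\omega$ outside a set of measure at most $\alpha$, then $\|w\|^p_{W^{k-1,p}}\le\eta\|\nabla^kw\|_{L^p}^p+C_\eta\omega^p$.*

*Proof.* (i) By Poincaré's inequality there is a polynomial $q$ of degree less than $l$ with $\|w-q\|_{L^p}\le C\|\nabla^lw\|_{L^p}$. Chebyshev's inequality and the fact above give $\|q\|_\infty\le C_\alpha(\omega+\|\nabla^lw\|_{L^p})$.

(ii) Otherwise there is a sequence that is bounded in $W^{k,p}$, has norm one in $W^{k-1,p}$, and tends to zero in measure. This contradicts Rellich's theorem. ∎

## 3. Atoms and a Korn–Poincaré inequality

For $d\in[0,1)$ define $\beta_d,\theta_d$ as $\beta,\theta$ with $d$ in place of $a$. Consider either of the pairs
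$$\varphi(t)=t^d,\quad \Theta(s)=s^{\theta_d},\qquad\text{or}\qquad \varphi(t)=\min\{t^d,1\},\quad \Theta(s)=\min\{s^{\theta_d},s^{1/\beta_d}\}.$$
Given $v\in W^{k,p}$ and $\tau\ge0$, put
$$\mu=\big(\varphi(\|\mathcal Av\|)1_{\{\|\mathcal Av\|>\tau\}}+G(\nabla^kv)\big)dx.$$
For a cube $P$ let $s_P=\ell_P^{\beta_d}$. Call $P$ *heavy* if
$$\mu(P)>\tfrac12\ell_P^n\varphi(\ell_P^{\beta_d-1})=\tfrac12\ell_P^{n-1}\Theta(s_P),$$
and *light* otherwise. In a dyadic grid whose top cubes are light, the maximal heavy cubes are called *atoms*. The next lemma, which also holds for $n=1$, says that an atom behaves like a crack of area $\ell_P^{n-1}$ and opening at most $Cs_P$.

**Lemma 3.** *There is a constant $C_0$ with the following property. Set $L=\|\mathcal Av\|1_{\{\|\mathcal Av\|>C_0\tau\}}$ and $S=\|\mathcal Av\|-L$. Then $L=0$ a.e. outside the atoms, and each atom satisfies*
$$\int_PL\le C\ell_P^{n-1}s_P,\qquad \ell_P^{n-1}\Theta(s_P)\le2\mu(P).\tag{4}$$

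*Proof.* Let $Q$ be a light cube of side $\ell$. On at least half of $Q$ we have $\|\mathcal Av\|\le\max\{\tau,\ell^{\beta_d-1}\}$. By (1), with $d$ in place of $a$,
$$\ell^{k-1}\langle|\nabla^kv|^p\rangle_Q^{1/p}\le C\ell^{\beta_d-1}.$$
Lemma 2(i), rescaled and applied to $\mathcal Av$, gives $\|\mathcal Av\|\le C_1\tau+h$ with $h\ge0$ and $\langle h\rangle_Q\le C\ell^{\beta_d-1}$. With $C_0=2C_1$ we get $L\le2h$, so $\langle L\rangle_Q\le C\ell^{\beta_d-1}$.

Applied to the parent of an atom, this gives the first inequality in (4). The second follows from heaviness. Almost every point outside the atoms lies in arbitrarily small light cubes, so $L=0$ there by Lebesgue's theorem. ∎

Let $\mathbb E$ and $\mathbb P$ refer to independent uniform points $x,y$ in a cube $Q$ of side $\ell$. For $h\ge0$ and any cube $P$,
$$\mathbb E\int_{[x,y]}h\,d\mathcal H^1\le C\ell^{1-n}\int_Qh,\qquad \mathbb P([x,y]\cap P\neq\emptyset)\le C(\ell_P/\ell)^{n-1}.\tag{5}$$
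The first bound holds because $(1-t)x+ty$ has density at most $2^n\ell^{-n}$. For the second, the probability for fixed $x$ is at most $C(\ell_P/|x-x_P|)^{n-1}$, where $x_P$ is the centre of $P$.

For measurable $w$ put $D_w(x,y)=|\pi_\xi(w(y)-w(x))|$, with $\xi=(y-x)/|y-x|$.

**Lemma 4.** *Let $\Phi\ge0$ be concave and nondecreasing, with $\Phi(0)=0$.*

*(i) There is $r\in\mathcal R$ with $\langle\Phi(|w-r|)\rangle_Q\le C\,\mathbb E\,\Phi(D_w)$.*

*(ii) In the setting of Lemma 3, let $Q$ be any cube of side $\ell$ covered by the grid. Split the atoms overlapping $Q$ into two families $\mathcal P_1,\mathcal P_2$. There is $r\in\mathcal R$ with*
$$\langle\Phi(|v-r|)\rangle_Q\le C\ell^{1-n}\sum_{\mathcal P_1}\ell_P^{n-1}\Phi(s_P)+C\,\Phi\Big(\ell^{1-n}\int_QS+\ell^{1-n}\sum_{\mathcal P_2}\ell_P^{n-1}s_P\Big).$$
*The constants do not depend on $\Phi$.*

*Proof.* (i) In case (G), take $r=w(y)$ for a suitable $y$.

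In case (E) we may assume $\ell=1$. Let $y_0,\dots,y_n$ range over small fixed balls around the vertices of a nondegenerate simplex inside $Q$. The affine interpolant of the values $w(y_i)$ has symmetric gradient bounded by $C\max D_w(y_i,y_j)$. So some $r\in\mathcal R$ satisfies $|(w-r)(y_l)|\le C\max D_w(y_i,y_j)$ for all $l$. Since $D_{w-r}=D_w$,
$$|(w-r)(x)\cdot(x-y_l)|\le C\max_{i\ne j}\{D_w(x,y_i),D_w(y_i,y_j)\}.$$
The vectors $y_l-y_0$ form a uniformly nondegenerate basis, so $|(w-r)(x)|$ obeys the same bound. Apply $\Phi$ and average over $x$ and the $y_i$.

(ii) Almost surely $D_v\le C\int_{[x,y]}S+C\sum_PZ_P$, where $Z_P=\int_{[x,y]\cap P}L$. Use the subadditivity of $\Phi$. For $P\in\mathcal P_1$, combine (4) and (5) with
$$\Phi(Z_P)\le\Phi(s_P)\big(1_{\{Z_P>0\}}+Z_P/s_P\big).$$
For the sum of the remaining terms, use Jensen's inequality, (4) and (5). Conclude by (i). ∎

**Proof of Theorem 1(c), except continuity.** Apply Lemma 3 with $n=1$, $\varphi(t)=t^a$ and $\tau=0$ to a competitor for $c_*$. It gives $1\le C\sum s_P\le C(\sum s_P^\theta)^{1/\theta}$, so $c_*>0$ by (4).

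Homogeneity follows from (1) and the scaling $v\mapsto t^\beta v(\cdot/t)$. Competitors depending only on $x\cdot\nu$ give the upper bound below, and slicing on the period cell $Y+\mathbb R\xi$ gives the lower bound:
$$c\,c_*|\pi_\xi z|^\theta|\nu\cdot\xi|\le g(z,\nu)\le C\,c_*|z|^\theta.$$
For Euclidean norms one can take $c=C=1$, and $\xi=\nu$ gives the stated equalities. In general, choose $\xi$ with $|z\cdot\xi|\ge|z|/\sqrt2$ and $|\nu\cdot\xi|\ge1/\sqrt2$. ∎

## 4. Compactness, the bulk term, and the Euclidean case

Let $\varepsilon=\varepsilon_j\to0$ and $\sup_jF_\varepsilon(u_j)<\infty$. Passing to a subsequence, the energy densities converge weakly* in $\Omega$ to a finite measure $\lambda$.

In this section we use the second pair $(\varphi,\Theta)$, with $d=b$ and $\tau=\varepsilon^{1/(2-b)}$. Note that $v(x)=u_j(\varepsilon x)$ satisfies
$$F_\varepsilon(u_j)=\varepsilon^{n-1}\int_{\Omega/\varepsilon}\psi_\varepsilon(\|\mathcal Av\|)+G(\nabla^kv)\,dx.$$

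### 4.1 Convergence in measure

By (H2), the density of $\mu$ is bounded by a multiple of the last integrand, and $S^2\le C\varepsilon\psi_\varepsilon(\|\mathcal Av\|)+\varepsilon^2$. Hence $S_j(x)=S(x/\varepsilon)/\varepsilon$ is bounded in $L^2(\Omega)$. Cubes of side $C\varepsilon^{1/n-1}$ are light for large $C$, so the atoms have side $O(\varepsilon^{1/n})$ in the original variables.

Let $Q$ be a cube of side $\ell$ with $2Q\subset\Omega$. For large $j$, Lemma 4(ii) gives $r_{j,Q}\in\mathcal R$ with
$$\int_Q\Theta(|u_j-r_{j,Q}|)\le C\ell\,F_\varepsilon(u_j;2Q)+C\Theta(\ell)\int_Q(1+S_j).\tag{6}$$
Since $\Theta(s)\to\infty$ as $s\to\infty$, the sequence $r_{j,Q}-r_{j,Q'}$ is bounded whenever $Q$ and $Q'$ overlap. As $\Omega$ is connected, after subtracting one sequence $r_j\in\mathcal R$ we may assume that $(r_{j,Q})_j$ is bounded for each fixed $Q$.

Cover a compact subset of $\Omega$ by a grid of side $\ell$ and sum (6). Up to an error $C(\ell+\Theta(\ell))$ in the metric $\int\Theta(|\cdot|)$, the functions $u_j$ eventually lie in a bounded subset of a finite-dimensional space. Since $\ell$ is arbitrary, $(u_j)$ is precompact in measure. From now on we assume $u_j\to u$ a.e.

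### 4.2 Slices

Fix $\xi$. Let $I$ be an interval of a line in $\Omega$ parallel to $\xi$. Let $e_j$ be the integral over $I$ of one plus the energy density. Let $w_j\to w$ be the slices of $u_j\to u$, and consider a subsequence along which $e_j$ is bounded.

Lemma 3 in dimension one, together with (H2), gives $w_j'=h_j+d_j$, where:

- $h_j=w_j'1_{\{|w_j'|\le C_0\tau/\varepsilon\}}$ satisfies $\|h_j\|_{L^2}^2\le Ce_j$;
- $d_j$ is carried by disjoint intervals $P$ of length $O(\varepsilon)$, with $\int_P|d_j|\le Cs_P$ and $\sum\Theta(s_P)\le Ce_j$.

The $s_P$ are bounded. For each $\eta\in(0,1)$, only boundedly many of them exceed $\eta$, and
$$\sum_{s_P\le\eta}s_P\le C\eta^{1-\theta_b}e_j.\tag{7}$$
Thus $d_j$ is bounded in $L^1$ and its weak* limits are purely atomic. It follows that $w\in SBV(I)$ and $h_j\rightharpoonup w'$ in $L^2$. By subadditivity,
$$\int_I|w'|^2+\sum\min\{|[w]|,1\}\le C\liminf e_j.$$
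Fatou's lemma, applied on open subsets of $\Omega$, gives (3) with the measure $C(\lambda+dx)$. So $u\in X(\Omega)$, which proves Theorem 1(a).

### 4.3 The bulk term

Let $A_j=\mathcal Au_j1_{\{\|\mathcal Au_j\|\le R_j\}}$, where $R_j\to\infty$ and $R_j=o(\tau/\varepsilon)$. If $\kappa<\infty$, the convergence in (H3) is locally uniform by monotonicity, and we also require $\sup_{t\le R_j}|f_\varepsilon(t)-\kappa t^2|\to0$. By (H2), a subsequence of $A_j$ converges weakly in $L^2$ to some $A$.

We claim that $A=\mathcal Au$. Let $e_j(y)$ be defined as above, on the whole section of $\Omega$ through $y$. Along any subsequence with $e_j(y)$ bounded, the part of the line where $\|\mathcal Au_j\|>R_j$ has length $O(R_j^{-2})$. Hence $\pi_\xi(A_j\xi)\rightharpoonup u'_{\xi,y}$ on that line, by §4.2. For a test function $\chi$ and $\eta>0$ we deduce
$$\int\chi\cdot u'_{\xi,y}\,dt\le\liminf_j\Big(\int\chi\cdot\pi_\xi(A_j\xi)\,dt+\eta e_j(y)\Big).$$
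The bracket is at least $-C\sqrt{e_j(y)}+\eta e_j(y)\ge-C_\eta$. Integrate in $y$ by Fatou's lemma and let $\eta\to0$. Doing the same for $-\chi$ gives $\pi_\xi(A\xi)=\pi_\xi(\mathcal Au\,\xi)$ for every $\xi$, which proves the claim.

If $\kappa=\infty$, then $A_j\to0$ in measure by (H3), so $\mathcal Au=0$. Otherwise we use weak lower semicontinuity. In both cases
$$\lambda\ge\kappa\|\mathcal Au\|^2dx.\tag{8}$$

It remains to prove that
$$\frac{d\lambda}{d(\mathcal H^{n-1}\llcorner J_u)}\ge g([u],\nu_u)\qquad\mathcal H^{n-1}\text{-a.e. on }J_u.\tag{9}$$
Together, (8) and (9) give the Γ-liminf inequality.

### 4.4 Proof of (9) in the Euclidean case (G)

Use the notation of §4.2, and let $t_0$ be a jump point of $w$. Fix $\eta\in(0,1)$. Along a subsequence, the atoms with $s_P>\eta$ that approach $t_0$ lie within $O(\varepsilon)$ of finitely many points $t_j^l$, whose mutual distances are $\gg\varepsilon$.

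The functions $w_j(t_j^l+\varepsilon t)-w_j(t_j^l)$ have uniformly bounded variation, and their $k$-th derivatives are bounded in $L^p$. Along a further subsequence they converge weakly in $W^{k,p}_{\rm loc}(\mathbb R)$, and in $C^1_{\rm loc}$, to functions $V_l$ with $V_l'\in L^1(\mathbb R)$. Put $z_l=\int_{\mathbb R}V_l'$. By (7) and the $L^2$ bound on $h_j$,
$$\Big|[w](t_0)-\sum_lz_l\Big|\le C\eta^{1-\theta_b}.$$
By (H1), monotonicity and Fatou's lemma, the lower limit of the energy on any neighbourhood of $t_0$ in $I$ is at least $\sum_l\int_{\mathbb R}|V_l'|^a+|V_l^{(k)}|^p$.

As $R\to\pm\infty$, the function $V_l-V_l(\pm\infty)$ tends to zero in $W^{k,p}(R,R+1)$. Cutting it off on an interval of length $\delta$ therefore costs at most $\delta+o(1)$. Projecting onto $z_l$, we see that the $l$-th integral is at least $c_*|z_l|^\theta$. By subadditivity, letting $\eta\to0$, each jump of $w$ costs at least $c_*|[w]|^\theta$.

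Sum over the jumps and integrate over the lines. This gives $\lambda\ge c_*|[u]|^\theta|\nu_u\cdot\xi|\,\mathcal H^{n-1}\llcorner J_u$. Taking $\xi$ in a countable dense set proves (9).

## 5. The surface lower bound in general

In this section we assume (H4). Set
$$E_\tau(w,B)=\int_B\|\mathcal Aw\|^a1_{\{\|\mathcal Aw\|>\tau\}}+G(\nabla^kw)\,dx.$$
We first remove small strains in a single cube.

**Lemma 5.** *For each $\delta>0$ there is $\tau_0>0$ with the following property. If $Q$ is a unit cube, $\tau\le\tau_0$ and $w\in W^{k,p}(Q)$, then some $\hat w\in w+W_0^{k,p}(Q)$ satisfies $E(\hat w,Q)\le(1+\delta)E_\tau(w,Q)+\delta$.*

*Proof.* If $a>0$, take $\hat w=w$. Let $a=0$, and suppose the claim fails for $w_j$ and $\tau_j\to0$. Testing with $\hat w=w_j$ gives
$$|\{\|\mathcal Aw_j\|\le\tau_j\}|>\delta E_{\tau_j}(w_j,Q)+\delta.$$
So the energies are bounded, and $\mathcal Aw_j$ is bounded in $L^p$ by Lemma 2(i). By the Poincaré or Korn inequality, after subtracting elements of $\mathcal R$ we may assume that $w_j\rightharpoonup w$ in $W^{k,p}$ and $\mathcal Aw_j\to\mathcal Aw$ a.e. Then $E(w,B)\le\liminf E_{\tau_j}(w_j,B)$ for open $B\subset Q$.

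Take $J$ disjoint concentric shells within distance $1/J$ of $\partial Q$. Along a subsequence, the integral of $|\nabla^kw_j|^p+|\nabla^kw|^p$ over one fixed shell is at most $C/J$. Use a cut-off across this shell to join $w$ inside to $w_j$ outside. Since $w_j\to w$ in $W^{k-1,p}$, the resulting function has $E$-energy at most $E_{\tau_j}(w_j,Q)+C/J+o(1)$. This is a contradiction for large $J$. ∎

**Proposition 6.** *Use coordinates in which $\nu=e_n$. Along a sequence $\varepsilon\to0$, let $T\to\infty$ with $\varepsilon T\to0$, and let $v=v_\varepsilon\in W^{k,p}((-2T,2T)^n)$. Suppose that, on $(-2,2)^n$, $v(T\cdot)\to z1_{\{x_n>0\}}$ in measure and the measures*
$$B\mapsto T^{1-n}\int_{\{x:\,x/T\in B\}}\psi_\varepsilon(\|\mathcal Av\|)+G(\nabla^kv)\,dx$$
*converge weakly\* to $\gamma\,\mathcal H^{n-1}\llcorner\{x_n=0\}$. Then $\gamma\ge g(z,\nu)$.*

This implies (9). Indeed, each set $J_u\cap\{|[u]|>\eta\}$ is rectifiable with finite measure. At $\mathcal H^{n-1}$-almost every point $x_0$ of it, the blow-ups $\rho^{1-n}\lambda(x_0+\rho\,\cdot)$ converge to $\gamma\mathcal H^{n-1}\llcorner\nu_u(x_0)^\perp$, where $\gamma$ is the density in (9). Apply the proposition to a diagonal sequence $v(x)=u_j(x_0+\varepsilon_jx)-u^-(x_0)$, with $T=\rho/\varepsilon_j$.

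*Proof.* Fix $\delta\in(0,1/16)$ and an even integer $N\ge20$. The notation $o(\cdot)$ refers to $\varepsilon\to0$ with $\delta,N$ fixed. Constants may depend on $z$ and $\gamma$. Any dependence on $\delta$ or $N$ is shown by a subscript. Distances are taken in the sup norm.

By (H4) and a diagonal argument, there is $\tau=\tau_\varepsilon$ such that
$$\tau|\log\varepsilon|^q\to0\ \text{ for every }q,\qquad \psi_\varepsilon(t)\ge(1-o(1))t^a\ \text{ for all }t>\tau.\tag{10}$$
We use Section 3 with $\varphi(t)=t^a$. Thus $\mu=E_\tau(v,\cdot)$ and $s_P=\ell_P^\beta$. Put $\mathfrak m(Q)=\ell_Q^{n-1+\beta\theta}$, so that $Q$ is heavy exactly when $\mu(Q)>\mathfrak m(Q)/2$. We only use $v$ on $[-T,T]^n$, where $\mu$ has mass at most $CT^{n-1}$.

**Step 1: the grid.** Let $H=T/N$. A *scale* is a number $\ell=2^{-j}H$ with $j\ge0$. Put
$$\sigma(\ell)=|\log(\varepsilon\ell)|^{-M},\qquad M=\frac3{\theta(1-\theta)}.$$
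The function $\sigma$ is increasing. Since $\varepsilon H\to0$,
$$\sum_\ell\sigma(\ell)=o(1),\qquad\sum_\ell|\log\sigma(\ell)|\,\sigma(\ell)^{\theta(1-\theta)}=o(1).\tag{11}$$

Consider the dyadic grid whose top cubes are the cells of $y+H\mathbb Z^n$, with $y\in[0,H)^n$. Let $Z$ be the set of points of $[-T,T]^n$ that, for some scale $\ell$, lie within $5\ell\sigma(\ell)$ of the boundary of a grid cube of side $\ell$. For uniformly random $y$, a given point lies in $Z$ with probability at most $C\sum\sigma(\ell)$. We can therefore fix $y$ with $\mu(Z)=o(T^{n-1})$.

Let $D=y+[-T/2,T/2]^n$. Let $D_0$ be the concentric cube of side $T-10H$, and let $U$ be the $7H$-neighbourhood of $\partial D$. Passing to a subsequence along which $y/T$ converges, we have
$$\mu(D)\le(\gamma+o(1))T^{n-1},\qquad\mu(U\cup Z)\le(C/N+o(1))T^{n-1}.\tag{12}$$
Since $\beta\theta\ge1$, heavy cubes have side $o(T)$. In particular the top cubes are light, and the atoms are well defined.

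**Step 2: stopping cubes.** Fix an integer $K$ with $(K-1)\theta\ge n$. For $i\in\{K,2K,\dots,NK\}$, call a grid cube $R$ *$i$-quiet* if
$$\mu(R)\le\ell_R^{n-1}\sigma(\ell_R)^{i\theta}.$$
The *$i$-stopping cubes* are the maximal grid cubes in $D_0$ that are heavy or $i$-quiet.

Choose a scale $\ell_1$ comparable to $|\log\varepsilon|^{-MNK}$. Then $\sigma(\ell_1)^{NK}$ is comparable to $\ell_1$, which is much larger than $\ell_1^\beta$. So every light cube of side $\ell_1$ is $i$-quiet. The $i$-stopping cubes therefore partition $D_0$ and have side at least $\ell_1$. These partitions become finer as $i$ increases.

Each atom $P\subset D_0$ lies in an $i$-stopping cube $R$. Call $P$

- *small* if $s_P\le\sigma(\ell_R)^{i+1}$,
- *large* if $s_P>\sigma(\ell_R)^{i+1-K}$,
- *intermediate* otherwise.

If $P$ is intermediate for some $i'\ge i+K$, then it is small for $i$, by the monotonicity of $\sigma$ and of the partitions. So each atom is intermediate for at most one index. We fix $i$ such that
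$$\sum_{P\text{ intermediate}}\mu(P)\le CT^{n-1}/N.\tag{13}$$

The parent of a stopping cube is not quiet, and $D_0$ contains at most $N^n$ top cubes. Hence, for each scale $\ell$,
$$\sum_{R\text{ stopping},\ \ell_R=\ell}\ell^{n-1}\le C_NT^{n-1}\sigma(\ell)^{-i\theta}.\tag{14}$$

**Step 3: a Whitney partition.** Choose a scale $\ell_0$ comparable to $\ell_1^2$. For small $\varepsilon$, using (10),
$$\ell_0<\ell_1\sigma(\ell_1),\qquad\tau\ell_0^{1-\beta}=o(1).\tag{15}$$
Let $\Sigma$ be the union of the boundaries of the stopping cubes. Start from the top cubes of $D$, and subdivide a cube $Q$ whenever $\ell_Q>\ell_0$ and the closed cube $3Q$ meets $\Sigma$. This produces a finite partition $\mathcal W$ of $D$, which refines the stopping partition of $D_0$.

The sides of touching cubes of $\mathcal W$ differ by a factor of at most $2$. Indeed, if $Q'$ touched $Q$ and $\ell_{Q'}\le\ell_Q/4$, the triple of the parent of $Q'$ would lie in $3Q$, so $Q$ would have been subdivided. Consequently the cubes $Q^*=2Q$ have bounded overlap, and $Q^*$ overlaps only cubes of $\mathcal W$ that touch $Q$.

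If $Q$ lies in a stopping cube $R$, then $Q^*$ lies within $5\ell_Q$ of $\partial R$. So $R$ contains at most $C(\ell_R/\ell)^{n-1}$ cubes of $\mathcal W$ of side $\ell$. Similarly, a cube of $\mathcal W$ outside $D_0$ is either a top cube or lies within $5\ell_Q$ of $\partial D_0$. Summing (14) over the scales above $\ell$, we obtain
$$\sum_{Q\in\mathcal W,\ \ell_Q=\ell}\ell^{n-1}\le C_NT^{n-1}|\log(\varepsilon\ell)|^{J},\qquad J=MNK+1.\tag{16}$$

Call $Q\in\mathcal W$ *kept* if $Q^*$ overlaps an atom $P$ with $\ell_P\ge\ell_Q/2$, and *free* otherwise. Call $Q$ *active* if it is kept or touches a kept cube. A kept cube lies in $7P$ and satisfies $\mathfrak m(Q)\le C|Q|\ell_P^{\beta\theta-1}$. Therefore
$$\sum_{Q\text{ active}}\mathfrak m(Q)\le C\sum_P\mathfrak m(P)\le CT^{n-1}.\tag{17}$$
The cubes touching $\partial D$ are top cubes, so by (17) they are not active.

If $Q$ is free, then $Q^*$ is a union of $4^n$ light grid cubes of side $\ell_Q/2$. Hence $\mu(Q^*)\le C\mathfrak m(Q)$. Moreover, every atom overlapping $Q^*$ is contained in $Q^*$.

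**Step 4: $v$ is almost rigid on the free cubes.** Let $\alpha>0$ be small. It will be chosen in Step 5 as a function of $\delta$ alone. We claim that for each free cube $Q$ there are $r_Q\in\mathcal R$ and $0<\omega_Q\le C_\alpha\ell_Q^\beta$ such that
$$|\{x\in Q^*:|v-r_Q|>\omega_Q\}|\le\alpha|Q^*|,\tag{18}$$
$$\sum_{Q\text{ free}}\ell_Q^{n-1}\omega_Q^\theta\le(C_\alpha/N+o(1))T^{n-1}.\tag{19}$$

Call a free cube $Q$ *interior* if it lies in a stopping cube $R$ and $\ell_Q\ge\ell_R\sigma(\ell_R)$. In that case $\ell_Q>\ell_0$ by (15), so $Q^*\subset R$. A heavy stopping cube is an atom, so $R$ must be quiet. Write $\sigma=\sigma(\ell_R)$. By (4) and the choice of $K$,
$$\sum_{P\subset Q^*\text{ large}}\ell_P^{n-1}\le2\sigma^{-(i+1-K)\theta}\mu(R)\le2\sigma^n\ell_R^{n-1}\le2\sigma\ell_Q^{n-1}.\tag{20}$$
If a free cube $Q$ is not interior, then $Q^*\subset U\cup Z$.

Define
$$Y_Q=\ell_Q^{(n-1)(1-\theta)}\Big(\int_{Q^*}S\Big)^\theta,\qquad V_Q=\ell_Q^{(n-1)(1-\theta)}\Big(\sum_{P\subset Q^*\text{ small}}\ell_P^{n-1}s_P\Big)^\theta,$$
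and
$$X_Q=\begin{cases}Y_Q+V_Q+\sum_{P\subset Q^*\text{ intermediate}}\mu(P)&\text{if $Q$ is interior},\\ Y_Q+\mu(Q^*)&\text{otherwise}.\end{cases}$$
Apply Lemma 4(ii) on $Q^*$ with $\Phi(s)=\min\{s/\omega,1\}^\theta$. If $Q$ is interior, let $\mathcal P_2$ consist of the small atoms, and use (20) for the large ones. Otherwise let $\mathcal P_2$ be empty. We obtain $r\in\mathcal R$ such that $|v-r|>\omega$ on a fraction of $Q^*$ at most
$$C\sigma(H)+C\ell_Q^{1-n}\omega^{-\theta}X_Q.$$
So (18) holds for small $\varepsilon$ with $\ell_Q^{n-1}\omega_Q^\theta=C_\alpha X_Q$. If $X_Q=0$, take $\omega_Q$ positive and arbitrarily small.

By (15) we have $S\le C_0\tau\le\ell_Q^{\beta-1}$. Also $\ell_P^{n-1}s_P\le|P|\ell_Q^{\beta-1}$ for atoms $P\subset Q^*$. Hence $X_Q\le C\mathfrak m(Q)$, which gives $\omega_Q\le C_\alpha\ell_Q^\beta$.

By (12), (13) and bounded overlap, (19) follows once we show that $\sum V_Q$ (over interior cubes) and $\sum Y_Q$ are $o(T^{n-1})$.

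*The terms $V_Q$.* The interior cubes in a quiet stopping cube $R$ have at most $C|\log\sigma|$ different sizes. So they satisfy $\sum\ell_Q^{n-1}\le C|\log\sigma|\ell_R^{n-1}$. A small atom in $R$ satisfies $\ell_P^{n-1}s_P\le2\sigma^{(i+1)(1-\theta)}\mu(P)$. Hölder's inequality gives
$$\sum_{Q\subset R}V_Q\le C\big(|\log\sigma|\ell_R^{n-1}\big)^{1-\theta}\big(\sigma^{(i+1)(1-\theta)}\mu(R)\big)^\theta\le C|\log\sigma|\,\sigma^{\theta(1-\theta)}\,\ell_R^{n-1}\sigma^{i\theta}.$$
By (14) and (11), the sum over $R$ is $o(T^{n-1})$.

*The terms $Y_Q$.* By (H2) we can write $S=S_1+S_2$, with $S_1,S_2\ge0$ and
$$\int S_1\le C\tau^{1-b}T^{n-1},\qquad\int S_2^2\le C\varepsilon T^{n-1}+C\varepsilon^2T^n\le C\varepsilon T^{n-1}.$$
By (16), the cubes $Q^*$ with $\ell_Q=\ell$ have total volume at most $C_N\ell T^{n-1}|\log(\varepsilon\ell)|^J$. The Cauchy–Schwarz and Hölder inequalities then give
$$\sum_{\ell_Q=\ell}Y_Q\le C_NT^{n-1}|\log(\varepsilon\ell)|^J\big(\tau^{(1-b)\theta}+(\varepsilon\ell)^{\theta/2}\big).$$
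Sum over the $O(|\log\varepsilon|)$ scales in $[\ell_0,H]$. The first part is $o(T^{n-1})$ by (10), and so is the second because $\varepsilon H\to0$. This proves the claim.

*Boundary values.* For the cubes touching $\partial D$ we change this choice. Set $r_Q=z$ if the centre of $Q$ lies in $\{x_n>0\}$, and $r_Q=0$ otherwise. By convergence in measure, (18) holds with $\omega_Q=|z|+1$ for the at most $CN^{n-2}$ such cubes whose doubles meet $\{x_n=0\}$. For the others it holds with $\omega_Q=o(1)$. So (19) remains true.

Extend $\mathcal W$ and these data $T$-periodically in $x_1,\dots,x_{n-1}$. If $\alpha$ is below a dimensional constant, touching free cubes satisfy
$$\|r_Q-r_{Q'}\|_{L^\infty(Q^*)}\le C(\omega_Q+\omega_{Q'}).\tag{21}$$
Inside $D$ this follows from (18) on $Q^*\cap Q'^*$. Across the lateral faces it follows from the explicit choice just made.

**Step 5: gluing.** For a free cube $Q$, let $\bar\omega_Q$ be the largest $\omega_{Q'}$ among the free cubes $Q'$ touching $Q$, including $Q$ itself. These numbers still satisfy (19) and $\bar\omega_Q\le C_\alpha\ell_Q^\beta$. Put
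$$t_Q=\delta\ell_Q\ \text{ if $Q$ is active},\qquad t_Q=\min\{\delta\ell_Q,\bar\omega_Q^{1/\beta}\}\ \text{ otherwise}.$$
Choose shells $\Gamma_Q=\{d_Q\le\operatorname{dist}(\cdot,Q)\le d_Q+t_Q\}$ with $d_Q>0$ and $d_Q+t_Q\le\ell_Q/8$. For active cubes, by averaging, choose them so that $\mu(\Gamma_Q)\le C\delta\mu(Q^*)$.

Let $\chi_Q$ be a cut-off that passes from $1$ to $0$ across $\Gamma_Q$, with $|\nabla^j\chi_Q|\le Ct_Q^{-j}$ for $j\le k$. Making all choices periodically, define
$$\zeta_Q=\frac{\chi_Q}{\sum_{Q'}\chi_{Q'}},\qquad\tilde v=\sum_{Q\text{ kept}}\zeta_Qv+\sum_{Q\text{ free}}\zeta_Qr_Q.$$
This function equals $z$ near the top face of $D$ and $0$ near the bottom face. Extended by these constants, it is a competitor in (2).

For $x\in D$, let $I(x)$ be the set of cubes with $\operatorname{dist}(x,Q)\le d_Q+t_Q$. These cubes touch pairwise. By (1),
$$s^a\le t^{\beta\theta-1}+t^{(1-k)p}s^p\qquad(s\ge0,\ t>0).\tag{22}$$
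We distinguish three kinds of points.

*(i) $x$ lies in no shell, or all cubes of $I(x)$ are kept.* Near $x$ we have $\tilde v=sv+r$, with a constant $s\in[0,1]$ and $r\in\mathcal R$. Moreover $s=0$ outside the active cubes. These points contribute at most $\mu(D)$ to $E_\tau(\tilde v,\cdot)$, and they contribute nothing to $E(\tilde v,\cdot)$ outside the active cubes.

*(ii) $x$ lies in a shell and all cubes of $I(x)$ are free.* Assign $x$ to a thinnest shell $\Gamma_Q$ containing it. By (21), $|\nabla^j(\tilde v-r_Q)(x)|\le C\bar\omega_Qt_Q^{-j}$. By (22), the points assigned to $\Gamma_Q$ contribute at most
$$C\ell_Q^{n-1}t_Q^{\beta\theta}\big(1+(\bar\omega_Q/t_Q^\beta)^p\big)$$
to $E(\tilde v,\cdot)$. Since $\bar\omega_Q\le C_\alpha\ell_Q^\beta$, this is at most $C_{\delta,\alpha}\ell_Q^{n-1}\bar\omega_Q^\theta$, plus $C\delta\mathfrak m(Q)$ if $Q$ is active.

*(iii) $x$ lies in a shell and $I(x)$ contains both kept and free cubes.* All cubes of $I(x)$ are then active, with sides comparable to some $\ell$. Write $\tilde v=v-\sum_{Q\text{ free}}\zeta_Q(v-r_Q)$, and note that $\mathcal Av=\mathcal A(v-r_Q)$. By (22), the density of $E(\tilde v,\cdot)$ at $x$ is at most
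$$C\ell^{\beta\theta-1}+C|\nabla^kv|^p+C_\delta\sum_{Q\in I(x)\text{ free}}\ \sum_{j<k}\ell_Q^{(j-k)p}|\nabla^j(v-r_Q)|^p.$$
By (17) and the choice of the shells, the first two terms contribute at most $C\delta T^{n-1}$. By (18) and Lemma 2(ii), the last term contributes at most
$$C_\delta\sum_{Q\text{ free}}\big(\eta\,\mu(Q^*)+C_\eta\,\mathfrak m(Q)(\omega_Q/\ell_Q^\beta)^p\big).$$
Here $C_\delta$ does not depend on $\eta$ or $\alpha$. Choose $\eta$ with $C_\delta\eta\le\delta$, and then $\alpha$ as in Lemma 2(ii) and small enough for (21). Finally, $\mathfrak m(Q)(\omega_Q/\ell_Q^\beta)^p\le C_\alpha\ell_Q^{n-1}\omega_Q^\theta$.

Let $D_{\rm act}$ be the union of the active cubes. Combining the three cases with (12), (17) and (19) gives
$$E_\tau(\tilde v,D_{\rm act})+E(\tilde v,D\setminus D_{\rm act})\le\big(\gamma+C\delta+C_\delta/N+o(1)\big)T^{n-1}.$$

**Step 6: conclusion.** On each active cube $Q$, apply Lemma 5 to $\ell_Q^{-\beta}\tilde v(\ell_Q\,\cdot)$. The rescaled threshold is $\tau\ell_Q^{1-\beta}$, which tends to zero uniformly by (15). We obtain a function with the same boundary data as $\tilde v$ on $Q$, and with $E$-energy at most $(1+\delta)E_\tau(\tilde v,Q)+\delta\mathfrak m(Q)$.

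The modified function is still a competitor in (2). By (17),
$$g(z,\nu)\le(1+\delta)(\gamma+C\delta+C_\delta/N)+C\delta.$$
Let $N\to\infty$ and then $\delta\to0$. ∎

## 6. The upper bound

Let $\mathcal F''$ denote the Γ-limsup of $F_\varepsilon$, either in measure or in $L^2$. It is lower semicontinuous in the corresponding topology.

### 6.1 Polyhedral functions

**Lemma 7.** *Let $w$ be affine on each cell of a finite polyhedral complex covering a neighbourhood of $\overline\Omega$. Let $\mathcal S$ be a set of facets such that $w$ is constant on each of the two adjacent cells. Then*
$$\mathcal F''(w)\le\kappa\int_\Omega\|\mathcal Aw\|^2+\sum_{\Delta\in\mathcal S}g([w],\nu_\Delta)\mathcal H^{n-1}(\Delta\cap\overline\Omega)+C\sum_{\Delta\notin\mathcal S}\sup_\Delta|[w]|^\theta\,\mathcal H^{n-1}(\Delta\cap\overline\Omega).$$

*Proof.* Fix $\eta>0$. For a facet $\Delta$, pick $x_\Delta\in\Delta$, and let $w^\pm$ be the adjacent affine maps. We modify $w$ in a layer of thickness $O(\varepsilon)$ around $\Delta$.

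If $\Delta\in\mathcal S$, use $w^-+v((x-x_\Delta)/\varepsilon)$, where $v$ is $\eta$-optimal in (2). By periodicity, (H1) and dominated convergence, the limiting energy per unit area is at most $g([w],\nu_\Delta)+\eta$.

If $\Delta\notin\mathcal S$, use
$$w^-+\chi\Big(\frac{(x-x_\Delta)\cdot\nu_\Delta}{\varepsilon t}\Big)(w^+-w^-),\qquad t=\sup_\Delta|[w]|^{1/\beta}+\eta,$$
where $\chi$ is a fixed smooth step from $0$ to $1$, constant outside $[-1,1]$. By (H1), monotonicity and (1), the limiting energy per unit area is at most $Ct^{\beta\theta}$.

For a large fixed $R$, the layers are disjoint outside the $R\varepsilon$-neighbourhood of the $(n-2)$-skeleton. Multiply by a cut-off at scale $\varepsilon$ that vanishes on this neighbourhood. The affected region is covered by $O(\varepsilon^{2-n})$ balls of radius $\varepsilon$. Each has energy $O(\varepsilon^{n-1})$ by (H1), so this region is negligible.

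Elsewhere $w$ is unchanged, and (H3) gives the bulk term. The modified functions converge to $w$ in $L^2$ if the profiles $v$ lie in $L^2_{\rm loc}$.

It remains to check that we may take $v$ smooth. Mollifying $v$ preserves admissibility, and converges in $W^{k,p}_{\rm loc}$. This suffices if $a>0$. If $a=0$, we need an additional step. At almost every point $x$ of $\{\mathcal Av=0\}$, the derivatives of $\mathcal Av$ up to order $k-1$ vanish. Hence $\nabla^jv(x)=0$ for $2\le j\le k$, because second derivatives of $v$ are linear combinations of first derivatives of $\mathcal Av$. By $L^p$-differentiability, the Taylor polynomial $r_x\in\mathcal R$ satisfies
$$\sum_{j\le k}\rho^{(j-k)p}\big\langle|\nabla^j(v-r_x)|^p\big\rangle_{B_\rho(x)}\to0\qquad(\rho\to0).$$
Cover almost all of $\{\mathcal Av=0\}$, within the transition slab of a period cell, by finitely many disjoint small balls of this kind, up to an arbitrarily small measure. In each ball use a cut-off to replace $v$ by $r_x$ on $B_{(1-\delta)\rho}(x)$. This changes $\nabla^kv$ arbitrarily little in $L^p$. The closed support of the new strain has measure, per period, at most $|\{\mathcal Av\ne0\}|+C\delta$. Mollification now increases the resulting energy bound arbitrarily little.

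Letting $\eta\to0$ completes the proof. ∎

**Continuity of $g$.** Adding a separate one-dimensional layer to a competitor gives $g(z',\nu)\le g(z,\nu)+C|z-z'|^\theta$.

A plane with normal $\nu'$ is a limit of staircases. Per unit area, their treads have normal $\nu$ and area at most $1$, and their risers have area at most $C|\nu-\nu'|$. Apply Lemma 7 and (9) in a ball, with $f_\varepsilon(t)=\varepsilon^{a-1}t^a$, which satisfies (H1)–(H4). This gives $g(z,\nu')\le g(z,\nu)+C|z|^\theta|\nu-\nu'|$, and completes the proof of Theorem 1(c).

### 6.2 General functions

Let $\mathcal F(u)<\infty$. Write $\Lambda_u=|[u]|^\theta\mathcal H^{n-1}\llcorner J_u$, which is a finite measure. For an oriented segment $e=[x,y]$ with direction $\xi$, put
$$j_u(e)=\pi_\xi(u(y)-u(x))-\int_e\pi_\xi(\mathcal Au\,\xi)\,d\mathcal H^1.$$
By slicing and subadditivity, $|j_u(e)|^\theta\le\sum_{J_u\cap e}|[u]|^\theta$ for almost every translate of $e$. So, for each vector $\zeta\neq0$ and each open set $B$ in the domain,
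$$\int_{\{x:\,[x,x+\zeta]\subset B\}}|j_u([x,x+\zeta])|^\theta dx\le|\zeta|\,\Lambda_u(B).\tag{23}$$
Combining this with Lemma 4(i) and (5), each cube $Q$ in the domain has an $r_Q\in\mathcal R$ with
$$\langle|u-r_Q|^\theta\rangle_Q\le C\ell_Q^{1-n}\Lambda_u(Q)+C\big(\ell_Q\langle\|\mathcal Au\|\rangle_Q\big)^\theta.\tag{24}$$
In particular $|u|^\theta\in L^1_{\rm loc}(\Omega)$.

**Step 1: extension.** Extend $u$ by zero. Since $\mathcal H^{n-1}(\partial\Omega)<\infty$, criterion (3) shows that $u\in X(\mathbb R^n)$. We check that $\Lambda_u(\partial\Omega)<\infty$.

Near a boundary point there are $t_0>0$ and $n$ independent directions $\xi$, uniformly transversal to $\partial\Omega$, such that $x+t\xi\in\Omega$ for $x\in\partial\Omega$ and $0<t\le2t_0$. For almost every such $x\in J_u$ and almost every $t\in(t_0,2t_0)$,
$$|\pi_\xi[u](x)|^\theta\le|u(x+t\xi)|^\theta+1+C\int_{[x,x+t\xi]}\|\mathcal Au\|+\sum_{J_u\cap(x,x+t\xi)}|[u]|^\theta.$$
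The right side is integrable in $(x,t)$ over a compact boundary patch. Finitely many patches cover $\partial\Omega$, which proves the claim.

**Step 2: flattening most of the jump.** At $\Lambda_u$-almost every point $x_0$, the following hold as $\rho\to0$, with $B_\rho=B_\rho(x_0)$:

- $\rho^{1-n}\Lambda_u(B_\rho)$ converges to $|[u](x_0)|^\theta$ times the area of the unit $(n-1)$-disc;
- $\rho^{1-n}\int_{B_\rho}\|\mathcal Au\|\to0$;
- $x_0$ is a $\Lambda_u$-Lebesgue point of $g([u],\nu_u)/|[u]|^\theta$.

Let $u_0$ equal $u^\pm(x_0)$ on the two sides of the tangent plane. We claim that
$$\langle|u-u_0|^\theta\rangle_{B_\rho}\to0.\tag{25}$$
Cover $B_\rho$ by a grid of side $s\rho$, with $s$ small. By (24), $\rho^{-n}\sum_Q\int_Q|u-r_Q|^\theta\le Cs+o(1)$. The blow-ups of $u-u_0$ tend to zero in measure. So, for small $\rho$, $|u|\le C$ on half of each $Q$, and hence $\sup_Q|r_Q|^\theta\le C+C\langle|u-r_Q|^\theta\rangle_Q$. Thus $|u|^\theta$ is bounded by a constant independent of $s$, plus a function of mean at most $Cs+o(1)$. Together with convergence in measure, this proves (25).

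For a ball $B$ centred at $x_0\in\Omega$, put $u_B=u_0$. For $x_0\in\partial\Omega$, let $u_B$ be the constant inner trace of $u$ at $x_0$. We may assume that $\partial\Omega$ is differentiable at $x_0$. In both cases (25) gives arbitrarily small radii for which $\int_{\partial B\cap\overline\Omega}|u-u_B|^\theta=o(\rho^{n-1})$. We can also require that $\Lambda_u(\partial B)=0$ and that $u$ is approximately continuous at $\mathcal H^{n-1}$-almost every point of $\partial B$.

Fix $\eta>0$. The Vitali–Besicovitch theorem gives finitely many such balls, with disjoint closures, that cover all but $\eta$ of $\Lambda_u$ and satisfy
$$\int_{\partial B\cap\overline\Omega}|u-u_B|^\theta d\mathcal H^{n-1}+\int_B(1+|u_B|^2)\,dx\le\eta\Lambda_u(B).$$
For balls centred in $\Omega$ we also require $B\Subset\Omega$ and
$$\int_{J_{u_B}\cap B}g([u_B],\nu_{u_B})\,d\mathcal H^{n-1}\le\int_{J_u\cap B}g([u],\nu_u)\,d\mathcal H^{n-1}+\eta\Lambda_u(B).\tag{26}$$

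Let $\tilde u=u_B$ in each ball and $\tilde u=u$ elsewhere. Then $\tilde u\in X(\mathbb R^n)$ and $\|\mathcal A\tilde u\|\le\|\mathcal Au\|$. As $\eta\to0$, $\tilde u\to u$ in measure, and in $L^2$ if $u\in L^2$.

In each ball centred in $\Omega$, choose an open polyhedral right prism $\Pi_B\Subset B$ that is symmetric about the jump plane of $u_B$. Let these prisms cover so much of the equatorial discs that the compact set $\Omega'=\overline\Omega\setminus\bigcup\Pi_B$ satisfies
$$\Lambda_{\tilde u}(\Omega')\le C\eta.\tag{27}$$
Here $C$ may depend on $u$.

**Step 3: discretizing the rest.** Take the standard periodic triangulation with vertices $h(y+\mathbb Z^n)$, where $y\in[0,1)^n$. Let $I_h$ be the continuous piecewise affine interpolant of $\tilde u$.

In each simplex $\mathsf T$, select the $n$ edges from one vertex in case (G), and all $n(n+1)/2$ edges in case (E). There is a unique matrix $A_{\mathsf T}$, symmetric in case (E), such that
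$$\pi_\xi(A_{\mathsf T}\xi)=\frac1{\mathcal H^1(e)}\int_e\pi_\xi(\mathcal A\tilde u\,\xi)\,d\mathcal H^1$$
for each selected edge $e$, where $\xi$ is the direction of $e$. Put $B_{\mathsf T}=\mathcal AI_h|_{\mathsf T}-A_{\mathsf T}$. Pick $x_{\mathsf T}\in\mathsf T$ and define
$$w_h=I_h-B_{\mathsf T}(x-x_{\mathsf T})\quad\text{on }\mathsf T.$$
Then $\mathcal Aw_h=A_{\mathsf T}$ and $h|B_{\mathsf T}|\le C\sum_{e\subset\mathsf T}|j_{\tilde u}(e)|$. Since $I_h$ is continuous, the jump of $w_h$ between adjacent simplices $\mathsf T,\mathsf T'$ is at most $Ch(|B_{\mathsf T}|+|B_{\mathsf T'}|)$.

Average over $y$. By (23) and (27),
$$\limsup_{h\to0}\int_{[0,1)^n}\sum_{\Delta\cap\Omega'\ne\emptyset}\mathcal H^{n-1}(\Delta)\sup_\Delta|[w_h]|^\theta\,dy\le C\eta.$$
By Jensen's inequality and Fubini's theorem,
$$\int_{[0,1)^n}\|\mathcal Aw_h-\mathcal A\tilde u\|_{L^2}^2dy\le C\sup_{|\zeta|\le Ch}\|\mathcal A\tilde u(\cdot+\zeta)-\mathcal A\tilde u\|_{L^2}^2\to0.$$
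If $\mathcal Au=0$, then $\mathcal Aw_h=0$ for almost every $y$. Finally, on $\mathsf T$,
$$|w_h(x)-\tilde u(x)|\le C\sum_{x'\text{ vertex of }\mathsf T}|\tilde u(x')-\tilde u(x)|+C\sum_{e\subset\mathsf T}\int_e\|\mathcal A\tilde u\|.$$
By continuity of translations, the $y$-average of $\int\min\{|w_h-\tilde u|,1\}$ tends to zero. If $u\in L^2$, so does the $y$-average of $\|w_h-\tilde u\|_{L^2}^2$. By Markov's inequality we can choose $y=y_h$ so that all these estimates hold together, up to a fixed factor.

Now replace $w_h$ by $u_B$ in each prism $\Pi_B$. Near $\overline{\Pi_B}$, the function $w_h$ is bounded uniformly in $h$, and it equals $u_B$ at distance more than $Ch$ from the jump plane. So the new jumps on $\partial\Pi_B$ contribute $O(h)$ to the last sum in Lemma 7.

Apply Lemma 7, with $\mathcal S$ the facets in the equatorial sections of the prisms. Let $h\to0$, and use (26) and the lower semicontinuity of $\mathcal F''$. We obtain
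$$\mathcal F''(\tilde u)\le\mathcal F(u)+C\eta.$$
Letting $\eta\to0$ gives $\mathcal F''(u)\le\mathcal F(u)$. With (8) and (9), this proves Theorem 1(b). ∎

## References

[AG] R. Alicandro, M. S. Gelli, *Free discontinuity problems generated by singular perturbation: the n-dimensional case*, Proc. Roy. Soc. Edinburgh Sect. A 130 (2000).

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[BCG] G. Bellettini, A. Chambolle, M. Goldman, *The Γ-limit for singularly perturbed functionals of Perona–Malik type in arbitrary dimension*, Math. Models Methods Appl. Sci. 24 (2014), 1091–1113; arXiv:1301.5170.

[BeF] G. Bellettini, G. Fusco, *The Γ-limit and the related gradient flow for singular perturbation functionals of Perona–Malik type*, Trans. Amer. Math. Soc. 360 (2008).

[BGT] N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

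[BrF] A. Braides, I. Fonseca, *Asymptotic analysis of higher-order perturbations of the Perona–Malik functional*, arXiv:2602.21938.

[BDT] G. C. Brusca, D. Donati, C. Trifone, *Singular perturbations models in phase transitions for anisotropic higher-order materials*, arXiv:2503.13035.

[Ch] A. Chambolle, *An approximation result for special functions with bounded deformation*, J. Math. Pures Appl. 83 (2004).

[CCF] A. Chambolle, S. Conti, G. Francfort, *Korn–Poincaré inequalities for functions with a small jump set*, Indiana Univ. Math. J. 65 (2016).

[CC] A. Chambolle, V. Crismale, *Phase-field approximation for a class of cohesive fracture energies with an activation threshold*, arXiv:1812.05301.

[CFI] S. Conti, M. Focardi, F. Iurlano, *Approximation of SBV functions with possibly infinite jump set*, arXiv:2309.16557.

[DM] G. Dal Maso, *Generalised functions of bounded deformation*, J. Eur. Math. Soc. 15 (2013).

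[FM] I. Fonseca, S. Müller, *Quasi-convex integrands and lower semicontinuity in L¹*, SIAM J. Math. Anal. 23 (1992).

[Mo] M. Morini, *Sequences of singularly perturbed functionals generating free-discontinuity problems*, SIAM J. Math. Anal. 35 (2003).

[NTV] F. Nazarov, S. Treil, A. Volberg, *The Tb-theorem on non-homogeneous spaces*, Acta Math. 190 (2003).

[So] M. Solci, *Local interpolation techniques for higher-order singular perturbations of non-convex functionals: free-discontinuity problems*, arXiv:2402.10656.
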